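\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{On the obstructions to the Lenard-Magri scheme of integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the Lenard-Magri scheme, started at a Casimir, can be continued indefinitely, for any pencil of local Poisson structures with a non-degenerate member. The possibly non-local solutions of the recursion form a finite-dimensional Lie algebra with an invariant scalar product, and the local solutions form its center. It follows that the codimension $1$ condition of De Sole, Kac and Turhan can be replaced by codimension $2$. In codimension $3$ the scheme can break down at an arbitrarily late step. We also complete the analysis of their $6$-parameter family of two field systems.
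\end{abstract}

\section{Introduction}

This paper returns to a problem studied by De Sole, Kac and Turhan in \cite{DSKT14,DSKT15}. Given a compatible pair $(H_0,H_1)$ of local Poisson structures, one asks whether the Lenard-Magri recursion
\begin{equation}\label{LM}
H_0\xi_n=H_1\xi_{n-1}\,,\qquad \xi_{-1}=0\,,
\end{equation}
can be solved for all $n\ge0$ by variational derivatives $\xi_n=\delta h_n$. They assume that $H_0$ is \emph{strongly skew-adjoint}: its kernel consists of variational derivatives, and its image is the orthogonal complement of its kernel. Writing $C(H)$ for the space of Casimirs of $H$, they prove that the recursion can be solved if $C(H_0)\cap C(H_1)$ has codimension at most $1$ in $C(H_0)$ \cite[Cor.~2.10, Rem.~2.11]{DSKT15}. In general they show that the obstruction at each step lies in $C(H_0)$, and its vanishing must be checked case by case. Other sufficient conditions are the orthogonality condition of \cite{BDSK09} and the conditions on weakly non-local recursion operators in \cite{Ser05,Car17}.

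We give a necessary and sufficient condition. We assume only that some member of the pencil spanned by $H_0$ and $H_1$ is non-degenerate; $H_0$ itself may be degenerate. The $h_n$ may lie in an extension of the given algebra of differential functions.

First, we allow non-local solutions of \eqref{LM}. Their generating series span a Lie algebra $\mf g$ of finite dimension $d$ over a field of Laurent series, and $d=\deg H_0$ if $H_0$ is non-degenerate. This Lie algebra has a non-degenerate invariant symmetric bilinear form, and
\begin{equation}\label{slogan}
\text{a solution of \eqref{LM} is local if and only if it is central in } \mf g
\end{equation}
(see Theorem \ref{main}). Thus the obstructions at all steps are encoded in a single $3$-form, and the number of independent obstructed solutions is never $1$, $2$ or $4$.

Second, we deduce that the scheme always works in codimension at most $2$, and that it works for every non-degenerate $H_0$ of degree at most $2$, with no further assumption (Corollaries \ref{codim} and \ref{ssa}). The bound $2$ is optimal in a strong sense. For every $N$ there is a pair of codimension $3$, with $H_0$ strongly skew-adjoint and $C(H_0)$ abelian, for which the scheme works for $N$ steps and then fails (Theorem \ref{late}). We also decide when the $\xi_n$ span an infinite-dimensional space (Proposition \ref{indep}). For a class of pencils which includes the KdV pencil, this reduces to a comparison of two degrees (Theorem \ref{drop}).

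We apply these results to the $6$-parameter family of \cite{DSKT15}. We determine the outcome of the scheme for all pairs in the family that do not both have constant coefficients, including those with degenerate $H_0$ (Theorem \ref{family}). We also prove the conjecture on conserved densities made in \cite[Rem.~4.2]{DSKT15} (Proposition \ref{conj}).

The closest precursor of \eqref{slogan} is \cite{DSK12}. For an operator with quasiconstant coefficients and invertible leading coefficient, De Sole and Kac describe the variational Poisson cohomology by a Grassmann algebra with a scalar product, and $3$-forms appear there as deformation classes. Lie algebras with an invariant scalar product are also known to govern non-homogeneous operators of hydrodynamic type \cite{DN84,GOSV25}. Our bracket is the restriction of the usual bracket of $1$-forms \cite{Dor93}; see \cite{BI14} for its use in finite-dimensional pencils. Theorem \ref{drop} is modeled on the mechanism of Drinfeld and Sokolov \cite{DS85}, but no Lax operator is given in advance.

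The base field $\mb F$ has characteristic zero. Casimirs are counted modulo $\Ker\delta$. Numbered references to \cite{DSKT15} are to the arXiv version.

\section{Local and non-local solutions of the recursion}

\subsection{Algebras of differential functions}

Let $\mc V$ be an algebra of differential functions in $u_1,\dots,u_\ell$, as in \cite[Sec.~2.1]{DSKT15}. It contains the algebra $R_\ell$ of differential polynomials, and has commuting partial derivatives, only finitely many of which are non-zero on a given element. They satisfy $[\partial/\partial u_i^{(n)},\partial]=\partial/\partial u_i^{(n-1)}$, with right side $0$ for $n=0$. All such algebras are assumed to be domains, and $\mc K$ denotes the field of fractions of $\mc V$.

The Fr\'echet derivative of $f$ is the row $D_f$ with entries $\sum_n(\partial f/\partial u_i^{(n)})\partial^n$, and $X_Pf=D_fP$ is the evolutionary vector field with characteristic $P$. For a column $F$, the matrix $D_F$ has rows $D_{F_i}$, and $F$ is \emph{closed} if $D_F=D_F^*$. We have $\delta(F\cdot G)=D_F^*G+D_G^*F$. Variational derivatives are closed. Conversely, a closed vector is a variational derivative in any normal extension of $\mc V$, and normal extensions exist \cite[Prop.~1.9]{BDSK09}, \cite{DSK13}.

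A square matrix differential operator is \emph{non-degenerate} if it is invertible over the skew field $\mc K((\partial^{-1}))$. Multiplying on both sides by invertible matrices over $\mc K[\partial]$ makes it diagonal, and its \emph{degree} is the sum of the orders of the diagonal entries (see \cite[Sec.~2.4]{DSKT15}).

\subsection{Local elements}

Let $\mc C$ be the algebraic closure of the field of constants of $\mc K$. Fix a differential field $\mc L\supset\mc K$ with field of constants $\mc C$, such that:
\begin{itemize}
\item $\mc L$ is algebraically closed and differentially algebraic over $\mc K$;
\item every non-zero operator in $\mc L[\partial]$ of order $n$ is surjective on $\mc L$ and has an $n$-dimensional kernel.
\end{itemize}
Such a field is obtained by iterating Picard-Vessiot extensions and algebraic closures \cite[Ch.~1]{PS03}.

\begin{proposition}\label{local}
The Fr\'echet derivative extends uniquely to an additive map $D:\mc L\to\mc L((\partial^{-1}))^{1\times\ell}$ with $D_{fg}=fD_g+gD_f$ and $D_{f'}=\partial\circ D_f$. The elements $f$ for which $D_f$ is a differential operator form a field of differential functions $\mc K_{\rm loc}\supset\mc K$, with Fr\'echet derivative $D$.
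\end{proposition}

\begin{proof}
The space $\Omega$ of K\"ahler differentials of $\mc L$ over $\mb Q$ is a left $\mc L[\partial]$-module, with $\partial(a\,df)=a'df+a\,d(f')$ \cite{Joh69}. In characteristic zero its submodule $\Omega'=\mc L\,d\mc K$ is isomorphic to $\mc L\otimes_{\mc K}\Omega_{\mc K/\mb Q}$. Hence $df\mapsto D_f$ defines a module map $\Omega'\to\mc L((\partial^{-1}))^{1\times\ell}$. The target is divisible, hence injective over the principal ideal domain $\mc L[\partial]$, so this map extends to $\Omega$. For $f\in\mc L$, differentiating a minimal differential equation for $f$ over $\mc K$ gives
\begin{equation}\label{torsion}
A(\partial)\,df\in\Omega'\quad\text{for some } 0\ne A\in\mc L[\partial]\,.
\end{equation}
Since the target is torsion-free, the extension is unique.

Clearly $\mc K_{\rm loc}$ is a differential field containing $\mc K$ and $\mc C$. For $n\in\mb Z$, let $\partial_{i,n}f$ be the coefficient of $\partial^n$ in the $i$-th entry of $D_f$. These are derivations of $\mc L$, and $[\partial_{i,n},\partial]=\partial_{i,n-1}$. Fix $i,j$ and put
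$$
E(f)=\sum_{m,n\in\mb Z}[\partial_{i,m},\partial_{j,n}]f\;\lambda^m\mu^n\,.
$$
Then $E$ is a derivation which vanishes on $\mc K$, and $E(f')=(\partial+\lambda+\mu)E(f)$. By \eqref{torsion}, $A(\partial+\lambda+\mu)E(f)=0$. If $f\in\mc K_{\rm loc}$, the exponents of both $\lambda$ and $\mu$ in $E(f)$ are bounded above. The component of highest total degree is then a Laurent polynomial killed by a power of $\lambda+\mu$, so $E(f)=0$. Thus $\partial_{i,m}\partial_{j,n}f=\partial_{j,n}\partial_{i,m}f$. Taking $m<0$ shows that $\partial_{j,n}f\in\mc K_{\rm loc}$. Taking $m,n\ge0$ shows that the partial derivatives commute.
\end{proof}

We call elements of $\mc K_{\rm loc}$ \emph{local}. A vector or a series is local if all its entries or coefficients are. For example, $\sqrt{u_1}$ is local, while a primitive of $u_1$ is not. A \emph{Lenard-Magri sequence} is an infinite local solution of \eqref{LM}.

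\subsection{Poisson structures}

Let $H$ be a skew-adjoint matrix differential operator over $\mc K$, and let $X_P(H)$ be obtained by replacing each coefficient $a$ of $H$ by $D_aP$. Define a differential operator $L_F$ and a bidifferential operator $[\cdot\,,\cdot]$ by
\begin{equation}\label{bracket}
L_FP=X_P(H)F\,,\qquad [F,G]=L_F^*G\,.
\end{equation}
The Leibniz rule gives
\begin{equation}\label{leibniz}
D_{HF}=HD_F+L_F\,.
\end{equation}
Recall from \cite[Eq.~(1.49)]{BDSK09} or \cite[Sec.~7.1]{Olv93} that $H$ is a Poisson structure if and only if
\begin{equation}\label{jacobi}
H[F,G]=L_G(HF)-L_F(HG)\,.
\end{equation}
Equivalently, $\sum_{\rm cyc}\tint HE\cdot[F,G]=0$, where the sum is over cyclic permutations of $E,F,G$. Equation \eqref{jacobi} is an identity of bidifferential operators, so it holds for $F,G$ in any differential extension of $\mc K$.

Integration by parts defines polydifferential operators $B$ and $R$ over $\mc K$ by
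\begin{align}
G\cdot HF+F\cdot HG&=\partial B(F,G)\,,\label{B}\\
G\cdot X_P(H)F-P\cdot[F,G]&=\partial R(P;F,G)\,.\label{R}
\end{align}
The operator $B$ is symmetric. Since $X_P(H)$ is skew-adjoint, \eqref{R} shows that $[F,G]=-[G,F]$.

\subsection{Regular pencils}

From now on $(H_0,H_1)$ is a compatible pair of Poisson structures, $z$ is a constant indeterminate, and
$$
H=H_0-zH_1\,.
$$
The \emph{members} of the pencil are $H_1$ and the operators $H_0-\lambda H_1$ with $\lambda\in\mc C$. We always assume that the pencil is \emph{regular}, meaning that some member is non-degenerate. Expanding in powers of $z-\lambda$ or of $z^{-1}$ shows that $H$ is then non-degenerate over $\mc K(z)$. Put
$$
\mf g=\{F\in\mc L((z))^\ell\mid HF=0\}\,,\qquad \Lambda=\mf g\cap\mc L[[z]]^\ell\,.
$$
The elements of $\Lambda$ are the generating series $\sum\xi_nz^n$ of the solutions of \eqref{LM} in $\mc L^\ell$. We identify a solution with its generating series.

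\begin{lemma}\label{division}
Let $K=\sum_{n\ge0}z^nK_n$ with $K_n\in\Mat_{\ell\times\ell}\mc L[\partial]$ and $K_0$ non-degenerate. Let $M$ be the kernel of $K$ in $\mc L[[z]]^\ell$.
\begin{enumerate}[(a)]
\item $K$ is surjective on $\mc L[[z]]^\ell$. The $\mc C[[z]]$-module $M$ is free of rank $\deg K_0$, and $M/zM=\Ker K_0$.
\item Let $1\le N\le\infty$. If a row $T$ over $\mc L[\partial][[z]]$ vanishes on $M$ modulo $z^N$, then $T\equiv cK$ modulo $z^N$ for some row $c$ over $\mc L[\partial][[z]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By diagonalization, $K_0$ is surjective on $\mc L^\ell$ and its kernel has dimension $\deg K_0$. By Euclidean division in the diagonal form, a row over $\mc L[\partial]$ which vanishes on $\Ker K_0$ is a left multiple of $K_0$. Part (a) follows by solving order by order in $z$. In (b), the row $T|_{z=0}$ vanishes on $\Ker K_0$, so it equals $c_0K_0$. Replace $T$ by $(T-c_0K)/z$ and repeat.
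\end{proof}

\begin{lemma}\label{regular}
We have $H=AK$, where $A$ is invertible over $\mc K[\partial][z^{\pm1}]$, $K$ is a matrix over $\mc K[\partial][z]$, and $K_0=K|_{z=0}$ is non-degenerate. Hence
$$
d:=\dim_{\mc C((z))}\mf g=\deg K_0\,,
$$
and a row over $\mc L[\partial]((z))$ which vanishes on $\mf g$ is a left multiple of $H$. If $H_0$ is non-degenerate, then $d=\deg H_0$.
\end{lemma}

\begin{proof}
Start with $K=H$. If $K_0$ is degenerate, invertible row operations over $\mc K[\partial]$ make the last row of $K$ divisible by $z$; divide it by $z$. This strictly enlarges the module spanned by the rows of $K$ over $\mc O=\mc K((\partial^{-1}))[[z]]$. Since $H$ is invertible over $\mc O[z^{-1}]$, this module has finite colength in $\mc O^{1\times\ell}$, so the process stops. Now apply Lemma \ref{division}.
\end{proof}

\section{The Lie algebra of a pencil}

In this section $[\cdot\,,\cdot]$, $B$ and $R$ are those of $H=H_0-zH_1$. Their coefficients lie in $\mc K[z]$.

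\begin{lemma}\label{lie}
In any differential field containing $\mc K(z)$, the kernel of $H$ is a Lie algebra over the constants with bracket \eqref{bracket}, and $B$ is an invariant symmetric bilinear form on it.
\end{lemma}

\begin{proof}
The kernel is closed under the bracket by \eqref{jacobi}, and $B$ takes constant values on it by \eqref{B}. For the remaining claims, let $E,F,G$ be vectors of differential indeterminates, regarded as quasiconstants.

For arbitrary vectors $Y_1,Y_2$, equation \eqref{jacobi} gives
$$
X_{HY_1}(HY_2)-X_{HY_2}(HY_1)=H\big([Y_1,Y_2]+X_{HY_1}Y_2-X_{HY_2}Y_1\big)\,.
$$
The Jacobi identity for the vector fields $X_{HE},X_{HF},X_{HG}$ therefore says that $HJ=0$, where
$$
J=\sum_{\rm cyc}\big([E,[F,G]]+X_{HE}[F,G]\big)\,.
$$
Write $J=J_1E$, with $J_1$ a differential operator. Then $H\circ J_1=0$, so $J=0$ because $H$ is non-degenerate. The terms $X_{HE}[F,G]$ vanish when $E$ is specialized to an element of the kernel. This proves the Jacobi identity.

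Next, by \eqref{B} and \eqref{jacobi},
$$
\partial B(E,[F,G])=HE\cdot[F,G]+E\cdot X_{HF}(H)G-E\cdot X_{HG}(H)F\,.
$$
Add the same equation with $E$ and $F$ interchanged. Then use \eqref{R}, and the result of applying $X_{HG}$ to \eqref{B}. Since $\partial$ is injective on trilinear expressions, we obtain
$$
B(E,[F,G])+B(F,[E,G])=R(HF;G,E)+R(HE;G,F)-X_{HG}B(E,F)\,.
$$
The right side vanishes on the kernel, so $B$ is invariant.
\end{proof}

Let $Z$ be the center of $\mf g$, and let $r=\dim_{\mc C((z))}Z$.

\begin{theorem}\label{main}
Let $(H_0,H_1)$ span a regular pencil of Poisson structures.
\begin{enumerate}[(a)]
\item The invariant form $B$ on the $d$-dimensional Lie algebra $\mf g$ is non-degenerate.
\item An element of $\mf g$ is local if and only if it lies in $Z$. In this case all its coefficients are closed.
\item The Lenard-Magri sequences are the elements of $Z\cap\Lambda$. Their initial terms form a space of dimension $r$ over $\mc C$, and
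$$
d-r\notin\{1,2,4\}\,.
$$
\item Let $H_0$ be non-degenerate and $F=\sum\xi_nz^n\in\Lambda$. Then $\xi_0,\dots,\xi_N$ are local if and only if $[F,\Lambda]\subset z^{N+1}\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $F\in\mf g$, let $b$ be the row operator $G\mapsto B(F,G)$. By \eqref{B}, $\partial\circ b=F^TH$. If $b$ vanishes on $\mf g$, then $b=cH$ by Lemma \ref{regular}, and so $\partial\circ c=F^T$. Comparing orders in $\partial$ gives $c=0$ and $F=0$. This proves (a).

For $F\in\mf g$, equation \eqref{leibniz} gives $L_F=-HD_F$. Taking adjoints,
\begin{equation}\label{key}
L_F^*=D_F^*H\,.
\end{equation}
If $F$ is local, then $D_F^*$ is a matrix over $\mc L[\partial]((z))$, so $[F,G]=D_F^*HG=0$ for all $G\in\mf g$. Conversely, if $F$ is central, then $L_F^*$ vanishes on $\mf g$. By Lemma \ref{regular}, $L_F^*=cH$ for a matrix $c$ over $\mc L[\partial]((z))$. Hence $D_F^*=c$, and $F$ is local. Moreover, \eqref{jacobi} gives $HL_F^*=-L_FH$, that is, $HD_F^*H=HD_FH$. So $D_F^*=D_F$, and (b) is proved.

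The first claim of (c) follows from (b). The module $Z\cap\Lambda$ is free of rank $r$, and evaluation at $z=0$ has kernel $z(Z\cap\Lambda)$. This gives the second claim. The form $B(E,[F,G])$ is alternating, and by (a) its radical is $Z$. It thus defines a $3$-form with zero radical on $\mf g/Z$. There is no such form in dimension $1$ or $2$. There is none in dimension $4$ either, since there every $3$-form is the contraction of a volume form with a vector.

In (d), $H$ is invertible over $\mc L((\partial^{-1}))[[z]]$. By \eqref{key}, $D_F$ is a differential operator modulo $z^{N+1}$ if and only if $L_F^*\equiv cH$ modulo $z^{N+1}$ for some matrix $c$ over $\mc L[\partial][[z]]$. By Lemma \ref{division}(b), this holds if and only if $L_F^*\Lambda\subset z^{N+1}\Lambda$.
\end{proof}

Applying the theorem to a pair $(K,0)$ gives a statement about a single Poisson structure.

\begin{corollary}\label{single}
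Let $K$ be a non-degenerate Poisson structure. Its kernel $\mf g(K)$ in $\mc L^\ell$ is a Lie algebra of dimension $\deg K$ over $\mc C$, with a non-degenerate invariant form. The center of $\mf g(K)$ consists of its local elements, and these are closed.
\end{corollary}

\begin{remark}\label{extension}
The numbers $d$ and $r$ do not depend on $\mc L$, and do not change if $\mc V$ is enlarged. Indeed, any two of the fields $\mc L$ in question embed over $\mc K$ in a common differential field. By Lemma \ref{division}(a), passing to a larger field only extends the scalars of $\mf g$. So no extension of $\mc V$ contains more than $r$ independent Lenard-Magri sequences.
\end{remark}

\begin{remark}
Let $F,G\in\Lambda$ have initial terms $\xi=\delta f$ and $\eta=\delta g$. Denote by $[\cdot\,,\cdot]_1$ the bracket \eqref{bracket} of $H_1$. Equation \eqref{key} for $H_0$ shows that $[F,G]$ vanishes at $z=0$, and that its coefficient of $z$ is
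$$
D_\xi^*H_1\eta-D_\eta^*H_1\xi-[\xi,\eta]_1=-\delta(\eta\cdot H_1\xi)=-\delta\{\tint f,\tint g\}_1\,.
$$
Thus, for strongly skew-adjoint $H_0$, the Lie algebra $(C(H_0),\{\cdot\,,\cdot\}_1)$ of \cite{DSKT14} is the first order term of $\mf g$.
\end{remark}

\section{Applications to integrability}

\subsection{Codimension two}

Let $m$ be the dimension over $\mc C$ of the space of local vectors killed by both $H_0$ and $H_1$. These vectors lie in $Z$, so $m\le r\le d$. Theorem \ref{main}(c) now gives the following.

\begin{corollary}\label{codim}
If $d\le m+2$, then $r=d$. In particular, let $H_0$ be non-degenerate with $\deg H_0\le m+2$. Then every element of $\mf g(H_0)$ is local and is the initial term of a Lenard-Magri sequence.
\end{corollary}

To compare this with \cite{DSKT15}, we need a version of \cite[Cor.~2.3]{DSKT15} over $\mc V$ instead of $\mc K$.

\begin{lemma}\label{full}
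Assume that $\mc C\subset\mc V$. If a non-degenerate Poisson structure $H_0$ is strongly skew-adjoint over $\mc V$, then $\mf g(H_0)\subset\mc V^\ell$.
\end{lemma}

\begin{proof}
Let $W$ be the kernel of $H_0$ in $\mc V^\ell$. The construction in the proof of \cite[Prop.~2.2]{DSKT15}, followed by clearing denominators, gives a non-degenerate matrix $M$ over $\mc V[\partial]$ with $MW=0$ and $\deg M=\dim W$. So $W$ is the kernel of $M$ in $\mc L^\ell$.

For $P\in\mc V^\ell$, the vector $M^*P$ is orthogonal to $W$, so $M^*P=H_0\eta$ with $\eta\in\mc V^\ell$. Taking Fr\'echet derivatives gives
$$
M^*D_P+\tilde L_P=H_0D_\eta+L_\eta\,,
$$
where $\tilde L$ and $L$ are defined by \eqref{bracket} for $M^*$ and $H_0$. The orders of $\tilde L_P$ and $L_\eta$ are bounded independently of $P$. Applying the adjoint equation to $G\in\mf g(H_0)$ gives
$$
D_P^*MG=L_\eta^*G-\tilde L_P^*G\,.
$$
Call the order of $D_f$ the differential order of $f\in\mc L$, and take $P=\frac12(u_1^{(n)})^2e_j$. By the first equation, $\eta$ has differential order at most $n+O(1)$, and so has the right side of the second. The first entry of the left side is $(-\partial)^n\big(u_1^{(n)}(MG)_j\big)$. For large $n$ it has differential order $2n$, unless $(MG)_j=0$. Hence $MG=0$ and $G\in W$.
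\end{proof}

\begin{corollary}\label{ssa}
Assume that $\mc C\subset\mc V$, and let $H_0$ be non-degenerate and strongly skew-adjoint over $\mc V$. If $C(H_0)\cap C(H_1)$ has codimension at most $2$ in $C(H_0)$, then every Casimir of $H_0$ begins a Lenard-Magri sequence. If moreover $\Ker\delta=\partial\mc V$, all terms of the sequence lie in $\mc V^\ell$.
\end{corollary}

\begin{proof}
By Lemma \ref{full}, $d=\dim C(H_0)$, so Corollary \ref{codim} applies. Suppose that $\xi_n\in\mc V^\ell$, and let $F\in\mf g(H_0)$. Then $F\cdot H_1\xi_n=F\cdot H_0\xi_{n+1}$ lies in $\mc V\cap\partial\mc K_{\rm loc}\subset\Ker\delta=\partial\mc V$. Hence $H_1\xi_n=H_0\eta$ with $\eta\in\mc V^\ell$, and $\xi_{n+1}-\eta\in\mf g(H_0)\subset\mc V^\ell$.
\end{proof}

The condition $\Ker\delta=\partial\mc V$ holds if $\mc V$ is normal and $\partial$ is surjective on the quasiconstants \cite[Prop.~1.5]{BDSK09}. It is not needed in codimension $1$ \cite{DSKT15}, but it cannot be dropped in codimension $2$. For example, if $H_0=\partial I_2$ and $H_1$ is a non-zero constant skewsymmetric matrix, then $\xi_1$ involves $x$.

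\begin{remark}\label{values}
Every non-negative integer other than $1,2,4$ occurs as $d-r$. Let $\mf a$ be a Lie algebra over $\mc C$ with a non-degenerate invariant form, written in an orthonormal basis. Take the affine pair $H_0=\partial$, $H_1=\ad u$. The bracket \eqref{bracket} is $-z$ times that of $\mf a$, so reduction modulo $z$ gives $r\le\dim Z(\mf a)$. Equality holds, since $Z(\mf a)$ consists of common Casimirs.

Now let $T$ be a $3$-form with zero radical on a space $W$. Take $\mf a=W\oplus W^*$, with $W^*$ central and $[w_1,w_2]=T(w_1,w_2,\cdot)$. Then $d-r=\dim W$. In odd dimension at least $3$ one can take $T=e_0\wedge\sum_ie_{2i-1}\wedge e_{2i}$, and in even dimension at least $6$ a direct sum of two such forms.
\end{remark}

\subsection{Linear independence}

The terms of a Lenard-Magri sequence are closed, so $\xi_n=\delta h_n$ in a normal extension. The functionals $\tint h_n$ are in involution for both brackets, and the flows $H_0\xi_n$ commute \cite[Prop.~2.8]{DSKT15}. We call the sequence \emph{integrable} if the $\xi_n$ span an infinite-dimensional space over $\mc C$. The same is then true of the flows. Indeed, a non-degenerate member of the pencil has finite-dimensional kernel and maps each $\xi_n$ into their span.

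Call a Lenard-Magri sequence \emph{terminating} if it is a polynomial in $z$. Let $Z_0\subset Z$ be the $\mc C((z))$-span of the terminating sequences, and let $k=\dim Z_0$.

\begin{proposition}\label{indep}
\begin{enumerate}[(a)]
\item A Lenard-Magri sequence is integrable if and only if it does not lie in $Z_0$. Thus an integrable sequence exists if and only if $r>k$.
\item Every member of the pencil has at least $k$ linearly independent local vectors in its kernel.
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficients of an element of $Z_0$ clearly span a finite-dimensional space. Conversely, let $U\subset\mc K_{\rm loc}^\ell$ be finite-dimensional over $\mc C$. On $U((z))$, the equation $HF=0$ is a finite linear system with coefficients in $\mc C[z]$. Its solutions are therefore spanned by polynomial ones, which proves (a).

Choose $U$ with $Z_0\subset U((z))$. The pencil of linear maps $H|_U$ then has generic nullity $k$, so each of its members has nullity at least $k$. This proves (b).
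\end{proof}

\subsection{Pencils with a reductive member}

Let $\bar d$ be the degree of $H$ over $\mc K(z)$, so that $d\le\bar d$. Let $\mc P=\bigcup_n\mc L((z^{1/n}))$, an algebraically closed differential field, and let $\nu$ be the $z$-adic valuation. The next lemma is an algebraic form of Turrittin's theorem \cite{Tur52}; we include the usual Newton polygon proof.

\begin{lemma}\label{turrittin}
Every finite-dimensional differential module over $\mc P$ is a direct sum of one-dimensional modules.
\end{lemma}

\begin{proof}
Let $A=\sum a_j\partial^j\in\mc P[\partial]$ have positive order. By Lemma \ref{division}(a), applied to a multiple of $A$ with $z^{1/n}$ in place of $z$, the operator $A$ is surjective on $\mc P$. It also has a non-zero kernel, unless $\nu(a_j)>\nu(a_0)$ for all $j\ge1$. Surjectivity implies that extensions of one-dimensional modules split. It remains to find a right factor of $A$ of order one. For this it suffices to find $\theta\in\mc P$ such that $A(\partial+\theta)$ has a non-zero kernel.

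If $\Ker A=0$, put $s=\min_{j\ge1}(\nu(a_j)-\nu(a_0))/j>0$. Let $\chi(y)\in\mc L[y]$ be the coefficient of the lowest power of $z$ in $\sum a_jz^{-sj}y^j$. It has positive degree and non-zero constant term. Choose a root $c$ of $\chi$, of multiplicity $\mu$, and replace $A$ by $A(\partial+cz^{-s})$. Terms containing derivatives of $c$ have higher valuation, so the polynomial computed with the same $s$ becomes $\chi(y+c)$. Hence either the new operator has a non-zero kernel, or its own $s$ is smaller and its own $\chi$ has degree at most $\mu$.

Suppose that this goes on forever. From some step on, each $\chi$ has a single root, which is non-zero, and so $s=\nu(a_1)-\nu(a_0)$. The coefficients then stay in a fixed field $\mc L((z^{1/n}))$. The numbers $s$ form an infinite decreasing sequence in $\frac1n\mb Z_{>0}$, a contradiction.
\end{proof}

\begin{theorem}\label{drop}
Suppose that $H_1$ is non-degenerate of degree $\bar d$, that $\mf g(H_1)$ is reductive, and that every local vector killed by $H_1$ is killed by $H_0$. Then an integrable Lenard-Magri sequence exists if and only if $d<\bar d$. For non-degenerate $H_0$ this condition is $\deg H_0<\deg H_1$.
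\end{theorem}

\begin{proof}
By Corollary \ref{single}, the center of $\mf g(H_1)$ has dimension $m$. By Proposition \ref{indep}(b), $k=m$.

Consider differential fields containing $\mc L(z)$ in which the kernel $\mf G$ of $H$ has dimension $\bar d$. Any two of them embed in a common one, so the Lie algebras $\mf G$ become isomorphic after extension of scalars. One such field is $\mc L((z^{-1}))$, by Lemma \ref{division} applied to $H_1-z^{-1}H_0$. There $\mf G$ has a basis in which the structure constants of $-z^{-1}[\cdot\,,\cdot]$ specialize at $z=\infty$ to those of $\mf g(H_1)$. So the Killing form of $\mf G$ has rank at least $\bar d-m$. By \eqref{key}, the common Casimirs span an $m$-dimensional central subspace $\mf z$. Hence $\mf G=\mf z\oplus\mf s$ with $\mf s$ semisimple.

Now realize $\mf G$ in a Picard-Vessiot extension of $\mc P$, with Galois group $\Gamma$. This group is diagonalizable by Lemma \ref{turrittin}, and connected because $\mc P$ is algebraically closed. So $\Gamma$ is a torus. It acts faithfully on $\mf G$ by automorphisms, and trivially on $\mf z$. The fixed subalgebra $\mf G^\Gamma$ is the kernel of $H$ in $\mc P^\ell$, which is obtained from $\mf g$ by extension of scalars.

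If $d=\bar d$, then $\mf G^\Gamma=\mf G$ and $r=m$. If $d<\bar d$, then $\Gamma\ne1$, and its Lie algebra contains $\ad t$ for some $0\ne t\in\mf s$. The element $t$ is fixed by $\Gamma$, since $\Gamma$ is commutative, and it centralizes $\mf G^\Gamma$. Hence $r>m$. Proposition \ref{indep}(a) completes the proof.
\end{proof}

For example, let $\ell=1$, let $H_0$ have order $1$, and let $H_1$ have order $3$ and no non-zero local vector in its kernel, as for KdV. Then $\mf g(H_1)$ is a $3$-dimensional Lie algebra with a non-degenerate invariant form and no center, so it is $\mf{sl}_2$. Every such compatible pair is therefore integrable.

\section{Obstructions at an arbitrarily late step}

Remark \ref{values} shows that the scheme can fail at the first step in codimension $3$. One might hope that it works whenever $C(H_0)$ is abelian, or whenever it survives some fixed number of steps. Both hopes are false.

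\begin{theorem}\label{late}
For every $N\ge1$ there is a compatible pair of Poisson structures over $R_\ell$, with $\ell=4N+6$, such that:
\begin{enumerate}[(i)]
\item $H_0$ has constant coefficients, has degree $6$, and is strongly skew-adjoint;
\item $C(H_0)$ is abelian for $\{\cdot\,,\cdot\}_1$, and $C(H_0)\cap C(H_1)$ has codimension $3$ in it;
\item every $\xi_0\in\Ker H_0$ extends to a solution $\xi_0,\dots,\xi_N\in R_\ell^\ell$ of \eqref{LM};
\item if $H_1\xi_0\ne0$, no extension of $R_\ell$ as an algebra of differential functions contains a solution $\xi_0,\dots,\xi_{N+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Split the variables into two vectors $y,w$ of length $2N+3$, and write covectors as $F=(F^y,F^w)$. Denote the entries of $F^w$ by $\theta_0,\dots,\theta_N,\phi_0,\dots,\phi_N,\psi$. Define an operator $A$ and a skewsymmetric bidifferential operator $\omega$ by listing their entries, with $1\le j\le N$:
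$$
\begin{array}{c|ccccc}
A&\theta_0'&\theta_j-z\theta_{j-1}&\phi_0'&\phi_j-z\phi_{j-1}&\psi'\\[2pt]
\hline\\[-9pt]
\omega&\phi_N\wedge\psi&-\phi_{N-j}'\wedge\psi&-\theta_N\wedge\psi&(\theta_{N-j}\wedge\psi)'&\theta_0\wedge\phi_N
\end{array}
$$
Define a skew-adjoint operator $\Omega$, linear in $y$, by $\tint G^w\cdot\Omega F^w=\tint y\cdot\omega(F^w,G^w)$. Put
$$
H=H_0-zH_1=\begin{pmatrix}0&A\\-A^*&z\Omega\end{pmatrix}.
$$
Then $[F,G]=\big(z\,\omega(F^w,G^w),0\big)$. So $H$ is Poisson for all $z$ if the sum of the wedge products of the entries in each column of the table is a total derivative. After an integration by parts, the second and fourth columns contribute
$$
\sum_{j=1}^N\Big(\theta_{N-j}\wedge(\phi_j'-z\phi_{j-1}')-(\theta_j-z\theta_{j-1})\wedge\phi'_{N-j}\Big)\wedge\psi
=(\theta_0\wedge\phi_N'-\theta_N\wedge\phi_0')\wedge\psi\,.
$$
Adding the other three columns gives $(\theta_0\wedge\phi_N\wedge\psi)'$, as required.

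The operator $H_0$ is a direct sum of invertible constant blocks and three blocks $\left(\begin{smallmatrix}0&\partial\\ \partial&0\end{smallmatrix}\right)$. This proves (i). Its kernel consists of the constant vectors whose two halves are supported in the three positions of $\theta_0,\phi_0,\psi$. Those with $F^w=0$ are killed by $H_1$.

The equation $HF=0$ reads
$$
AF^w=0\,,\qquad A^*F^y=z\Omega F^w\,.
$$
The first equation says that $\theta_j=z^j\theta_0$ and $\phi_j=z^j\phi_0$, with $\bar F=(\theta_0,\phi_0,\psi)$ constant. For two such vectors, $\omega(F^w,G^w)$ is supported in the three positions above, where it equals the vector product $z^N\bar F\times\bar G$. In particular, for $F\in\Lambda$ with $\bar F|_{z=0}\ne0$, we have $[F,\Lambda]\not\subset z^{N+2}\Lambda$. This holds over any extension of $R_\ell$. Every finite solution of \eqref{LM} extends to an element of $\Lambda$, so Theorem \ref{main}(d) gives (iv). It also shows that the common Casimirs are exactly those with $F^w=0$.

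In the second equation, the entries of $F^y$ outside the three positions are determined by a triangular linear system. For each of the other three entries $f$ we are left with $-f'=zG^w\cdot\Omega F^w$, where $G^w\in\Ker A$ and $\bar G$ is the corresponding coordinate vector. The integral of the right side is $z\tint y\cdot\omega(F^w,G^w)$, which is divisible by $z^{N+1}$. So these equations can be solved in $R_\ell[z]$ modulo $z^{N+1}$, with arbitrary constants of integration. This proves (iii). Finally, the existence of $\xi_1\in R_\ell^\ell$ for every $\xi_0$ implies that $C(H_0)$ is abelian, which completes (ii).
\end{proof}

\section{The $6$-parameter family of two field systems}

\subsection{Integrability}

The compatible Poisson structures of \cite[Sec.~3]{DSKT15} are
\begin{equation}\label{six}
\begin{pmatrix}U'+2U\partial+c\partial^3&V\partial+\gamma\partial^2\\ \partial\circ V-\gamma\partial^2&\epsilon\partial\end{pmatrix},
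\qquad U=au+\frac\alpha2\,,\quad V=av+\beta\,.
\end{equation}
Let $H_0,H_1$ be linearly independent operators of this form. Then $H=H_0-zH_1$ has the same form, and its parameters $a,c,\alpha,\beta,\gamma,\epsilon$ are polynomials in $z$ of degree at most $1$. We assume that $a\ne0$, that is, that $H_0$ and $H_1$ do not both have constant coefficients. Put
$$
p=\epsilon c+\gamma^2\,,\qquad Q=\epsilon U-\tfrac12V^2-\gamma V'\,.
$$
As in \cite[Lem.~3.1]{DSKT15}, the pencil is regular, and
\begin{equation}\label{triangular}
\begin{pmatrix}\epsilon&-V-\gamma\partial\\0&1\end{pmatrix}H=
\begin{pmatrix}p\partial^3+2Q\partial+Q'&0\\ \partial\circ V-\gamma\partial^2&\epsilon\partial\end{pmatrix}.
\end{equation}
Call the pencil \emph{exceptional} if $\epsilon=0$ and $\beta/a$, $\gamma/a$ do not depend on $z$.

\begin{theorem}\label{family}
\begin{enumerate}[(a)]
\item If $\nu(p)\le\nu(Q)$, then $d=4$ and $r=1$, and every Lenard-Magri sequence stays in $\mc C\,\delta v$. If $\nu(p)>\nu(Q)$, then $d=r=2$.
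\item An integrable Lenard-Magri sequence exists if and only if $\nu(p)>\nu(Q)$ and the pencil is not exceptional.
\item Every non-exceptional pencil has a member which, taken as $H_0$, gives an integrable sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
We compute $d$ by Lemma \ref{division}(a) for scalar operators. If $\epsilon\ne0$, then by \eqref{triangular} $d-1$ is the dimension of the kernel of $p\partial^3+2Q\partial+Q'$. This is $3$ if $\nu(p)\le\nu(Q)$, and $1$ otherwise. If $\epsilon=0$, then $H$ is triangular up to the order of the rows, and $d$ is twice the dimension of the kernel of $\partial\circ(V-\gamma\partial)$. This dimension is $2$ if $\nu(\gamma)\le\nu(V)$, and $1$ otherwise. For $\epsilon=0$, the inequality $\nu(\gamma)\le\nu(V)$ is equivalent to $\nu(p)\le\nu(Q)$.

If $d=2$, then $r=2$ by Corollary \ref{codim}. If $d=4$, the first entries of the elements of $\mf g$ span a space of dimension at least $2$. The first entry of $[F,G]$ is $a(F_1'G_1-F_1G_1')$, so $\mf g$ is not abelian. Since $\delta v\in Z$, Theorem \ref{main}(c) forces $r=1$. This proves (a). The same argument, applied to a pair $(K,0)$, shows that an operator $K$ of the form \eqref{six} with $ap\ne0$ kills no local vectors other than the multiples of $\delta v$.

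Next, we claim that the pencil is exceptional if $Q/a^2$ and $p/a^2$ do not depend on $z$. Indeed, the coefficients of $u,v,v'$ in $Q$ show that $\epsilon/a$, $\beta/a$, $\gamma/a$ do not depend on $z$. If $\epsilon\ne0$, the constant term of $Q$ and the value of $p$ show the same for $\alpha/a$ and $c/a$. Then $H_0$ and $H_1$ would be proportional.

We now compute $k$, which is at least $1$. If $p\ne0$, some member has $ap\ne0$, and $k=1$ by Proposition \ref{indep}(b). Suppose that $p=0$ and $k=2$. The elements of $\mf g$ with first entry $0$ are multiples of $\delta v$, so some terminating sequence has first entry $f\ne0$. By \eqref{triangular}, $Qf^2\in\mc C[z]$. So $Q$ divides a non-zero polynomial with constant coefficients, and it is a $\mc C[z]$-multiple of an element of $\mc L$. The coefficient of $v^2$ shows that $Q/a^2$ does not depend on $z$, and the pencil is exceptional. Thus $k=1$ for all non-exceptional pencils.

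For an exceptional pencil with $\gamma\ne0$ we have $\nu(\gamma)=\nu(V)$, so $r=k=1$. For one with $\gamma=0$, put $f=a/V$, which does not depend on $z$. Then
$$
\Big(af,\ -Uf^2-cff''+\frac c2(f')^2\Big)
$$
is a terminating sequence, so $r=k=2$. Part (b) now follows from Proposition \ref{indep}(a).

For (c), if $p=0$ any member will do. Otherwise $Q/p$ is a rational function on the projective line of the pencil, with values in the span of $1,u,v,v^2,v'$. The inequality in (b) says that it has a pole at $H_0$. If it has no poles, it is constant. Its coefficient of $v^2$ shows that $p/a^2$ is then constant as well, so the pencil is exceptional.
\end{proof}

\begin{remark}
For non-degenerate $H_0$, the inequality in (b) means $p|_{z=0}=0$, in agreement with \cite{DSKT15}. Degenerate $H_0$ is not treated there. For instance, $H_0=\left(\begin{smallmatrix}\partial&0\\0&0\end{smallmatrix}\right)$ gives an integrable sequence with every $H_1$ in \eqref{six} that has $a\epsilon\ne0$.

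The exceptional pencils with $\gamma=0$ show that the hypothesis $H_1\ne0$ in \cite[Prop.~4.1]{DSKT15} is not quite sufficient. The proof given there for $\epsilon=0$ uses the non-degeneracy of $H_1$.
\end{remark}

\subsection{Conserved densities}

In Case A2 of \cite[Sec.~4]{DSKT15}, $H_1$ has constant coefficients, and $H_0$ is \eqref{six} with $a=1$, $\alpha=\beta=0$, $p=0$ and $\epsilon\ne0$. In this subsection $Q$ and $\epsilon$ refer to $H_0$, and
$$
\mc V=R_2[Q^{-1/2}]=\mb F[Q^{\pm1/2},Q',Q'',\dots,v,v',\dots]\,.
$$
It is shown there that $\Ker H_0=\mb F\,\delta v\oplus\mb F\,\delta Q^{1/2}$, and that \eqref{LM} can be solved in $\mc V^2$. It is conjectured that the densities can be chosen in $\mc V$.

\begin{proposition}\label{conj}
In Case A2, every term of a Lenard-Magri sequence in $\mc V^2$ equals $\delta h$ for some $h\in\mc V$.
\end{proposition}

\begin{proof}
The involution $Q^{1/2}\mapsto-Q^{1/2}$ commutes with $H_0$ and $H_1$. So the even and odd parts of the sequence are Lenard-Magri sequences. The even part of $\Ker H_0$ is $\mb F\,\delta v\subset\Ker H_1$, so by induction the even sequence stays in $\mb F\,\delta v$. It remains to treat an odd closed vector $\xi$.

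Let $P=(Q/\epsilon,0)$. Then $X_Pv=0$ and $X_PQ=Q$. Hence $X_P$ is diagonalizable on the odd part of $\mc V$, with eigenvalues in $\frac12+\mb Z$. The operator $X_P+D_P^*$ is triangular with diagonal entries $X_P+1$ and $X_P$, so it is injective on odd vectors. For every closed $\eta$ we have $(X_P+D_P^*)\eta=\delta(P\cdot\eta)$. Let $h\in\mc V$ be the odd element with $X_Ph=P\cdot\xi$. Then
$$
(X_P+D_P^*)\delta h=\delta(X_Ph)=(X_P+D_P^*)\xi\,,
$$
and so $\xi=\delta h$.
\end{proof}

\section{Concluding remarks}

Both Poisson structures of \cite{DSKT14} have degree $2$. The existence of the four Lenard-Magri sequences constructed there is thus a special case of Corollary \ref{codim}. The analysis in \cite{DSKT14} gives more for that pair: it places the $\xi_n$ in a specified algebra of Laurent polynomials and controls their differential orders.

Corollary \ref{single} restricts Poisson structures regardless of any pencil. A non-degenerate Poisson structure of degree $n$ has, after a suitable extension of $\mc V$, either $n$, or $n-3$, or at most $n-5$ independent Casimirs.

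We have not treated pencils all of whose members are degenerate, nor recursions which do not start from $\xi_{-1}=0$. Theorem \ref{late} shows that the step at which an obstruction first appears cannot be bounded in terms of $\deg H_0$. We do not know an explicit bound in terms of $\ell$, the orders of $H_0$ and $H_1$, and the differential orders of their coefficients.

\end{document}
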